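\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}

\title[The Inverse Source Problem in Arbitrary Media]{The Inverse Source Problem in Radiative Transfer with Partial Data and Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of an isotropic source in the radiative transfer equation from partial boundary data, with no smallness or genericity assumption on the medium. In dimension $n\ge3$ and for all bounded absorption and scattering coefficients, measurements on an open part $\Gamma$ of the boundary determine the source, with Lipschitz stability, outside the convex hull of the rest of the boundary. Examples show that this region cannot be enlarged, and that in the plane uniqueness can fail even with complete data and no absorption. For smooth coefficients and all $n\ge2$, we show that the normal operator is pseudodifferential and that the visible singularities of the source are recovered exactly, with no remainder.
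\end{abstract}
\maketitle

\section{Introduction}
In optical molecular imaging one tries to locate light-emitting markers inside tissue by recording the photons that leave it. The tissue is regarded as known, and the density of the markers is the unknown. Near-infrared light is scattered strongly, the optical parameters jump across interfaces, and detectors usually cover only part of the surface. It is therefore of interest to know what such data determine when nothing special is assumed about the medium.

Let $\Omega\subset\R^n$, $n\geq 2$, be bounded and strictly convex with smooth boundary, and write $\Sp=\Sp^{n-1}$. The photon intensity $u$ satisfies
\begin{equation}\label{transport}
\theta\cdot\nabla_xu+\sigma(x,\theta)u-\int_{\Sp}k(x,\theta,\theta')u(x,\theta')\,d\theta'=f(x),\qquad u|_{\partial_-S\Omega}=0 .
\end{equation}
Here $\partial_\pm S\Omega=\{(x,\theta)\in\partial\Omega\times\Sp:\pm\nu(x)\cdot\theta>0\}$, with outer normal $\nu$ and measure $d\Sigma=|\nu\cdot\theta|\,dS_x\,d\theta$. The coefficients $\sigma$ and $k$ are real. We observe $u$ on an open set $V\subset\partial_+S\Omega$. Fix a bounded smooth function $\chi_V\ge0$ on $\partial_+S\Omega$ with $V=\{\chi_V\ne0\}$. When \eqref{transport} is well posed we put
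\[
Xf=u|_{\partial_+S\Omega},\qquad X_Vf=\chi_VXf .
\]

For complete data, uniqueness was proved under restrictions on the size of the coefficients by Sharafutdinov \cite{Sh} and by Bal and Tamasan \cite{BT}, and for an open dense set of $C^2$ coefficients by Stefanov and Uhlmann \cite{SU}. Hubenthal \cite{Hu} took up partial data. For generic coefficients he proved injectivity on sources supported in a \emph{visible set}. His main theorem recovers the visible singularities of $f$ modulo a function in $H^l$, for an open dense set of smooth coefficients that depends on $l$; the remainder is removed there for small scattering or for a residual set of coefficients. Later results cover media with special structure. Fujiwara, Sadiq and Tamasan \cite{FST} recover $f$ in the convex hull of an arc when $n=2$, $\sigma=\sigma(x)$, and $k$ is a polynomial in $\theta\cdot\theta'$. Chung \cite{Ch} treats an arbitrary boundary patch when the absorption is constant and the scattering is isotropic and analytic.

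When $k=0$, $X$ is a weighted X-ray transform. For $n\ge3$ and sufficiently smooth weights it is locally injective near a convex boundary; see Markoe and Quinto \cite{MQ}, Uhlmann and Vasy \cite{UV}, and \cite{PSUZ}. Injectivity can fail for continuous weights \cite{GN}. For $n=2$ it holds if $\sigma=\sigma(x)$ \cite{No}, but can fail for smooth weights, by an example of Boman \cite{Bo}.

We remove the genericity and the remainder from the main theorem of \cite{Hu}. For $n\ge3$ we also prove uniqueness and stability for all bounded coefficients. To our knowledge this is new even for complete data and smooth coefficients. The proof rests on a weighted estimate for $\theta\cdot\nabla_x$ in which the isotropic part of the right-hand side does not appear. Restriction to planes was used in \cite{MQ,BT}, and convex weights with a large parameter in \cite{UV}. The step added here is to average one-sided estimates over all half-spaces that miss a ball, which makes it unnecessary to differentiate the coefficients.

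Section \ref{results} contains the statements, and section \ref{direct} fixes notation for the direct problem. In section \ref{injective} we prove the weighted estimate and the stability theorem. Section \ref{failure} gives the counterexamples, and section \ref{micro} the microlocal result. Two auxiliary lemmas are in appendix \ref{app}.

\section{Statement of Main Results}\label{results}
Our $\Omega$ is the domain on whose boundary the data are taken, called $\Omega_1$ in \cite{Hu}; the source may extend up to $\partial\Omega$. Sources are extended by zero to $\R^n$. We assume throughout that $\sigma$ and $k$ are measurable and that, for almost every $x$,
\begin{equation}\label{bounded}
\|\sigma(x,\cdot)\|_{L^\infty(\Sp)}\le M,\qquad \Big\|\int_{\Sp}k(x,\cdot,\theta')g(\theta')\,d\theta'\Big\|_{L^2(\Sp)}\le M\|g\|_{L^2(\Sp)} .
\end{equation}
Any bounded $\sigma$ and $k$ qualify. For $(x,\theta)\in\Omega\times\Sp$, let $x+\tau_+(x,\theta)\theta$ be the exit point, and for $g$ on $\partial_+S\Omega$ put $g^\#(x,\theta)=g(x+\tau_+\theta,\theta)$.

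\begin{definition}
An \emph{unmeasured ray} is a set $\{x+t\theta:t\ge0\}$ with $(x,\theta)\in\partial_+S\Omega\setminus V$. The \emph{exposed set} $\mathcal E$ consists of those $z\in\R^n$ for which some closed ball not containing $z$ meets every unmeasured ray. The \emph{hidden set} $\mathcal H$ consists of those $z\in\Omega$ such that for every $\omega\in\Sp$ there is $\theta$ with $\theta\cdot\omega>0$ and $(z+\tau_+(z,\theta)\theta,\theta)\notin\overline V$.
\end{definition}

The set $\mathcal E$ is open. A point outside a compact convex set is also outside some ball containing that set. This gives two basic examples.
\begin{enumerate}
\item[(i)] Let $V$ consist of all outgoing directions over an open set $\Gamma\subset\partial\Omega$ that is the interior of its closure. With $\ch$ denoting the convex hull,
\begin{equation}\label{patch}
\mathcal E\supset\R^n\setminus\ch(\partial\Omega\setminus\Gamma),\qquad \mathcal H=\operatorname{int}\ch(\partial\Omega\setminus\Gamma).
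\end{equation}
\item[(ii)] Let $V\supset\{(x,\theta)\in\partial_+S\Omega:\theta\cdot\omega>-\varepsilon\}$ for some $\omega\in\Sp$ and $\varepsilon>0$. This includes complete data. For every large $c$, all unmeasured rays cross the hyperplane $x\cdot\omega=-c$ within a bounded set. Hence $\mathcal E=\R^n$.
\end{enumerate}

\begin{theorem}\label{thm:stab}
Let $n\ge3$ and $\psi\in C_0^\infty(\mathcal E)$. There is a constant $C$, depending only on $\Omega$, $V$, $\psi$ and $M$, such that for all $\sigma,k$ satisfying \eqref{bounded}, all $f\in L^2(\Omega)$, and every solution $u\in L^2(\Omega\times\Sp)$ of \eqref{transport},
\begin{equation}\label{stab}
\|\psi f\|_{H^{-1/2}(\R^n)}+\|\psi u\|_{L^2(\Omega\times\Sp)}\le C\|u\|_{L^2(V,d\Sigma)} .
\end{equation}
In particular, $u|_V$ determines $f$ and $u$ in $\mathcal E\cap\Omega$.
\end{theorem}

Nothing is assumed about the support or the size of $f$ elsewhere, and the direct problem need not be well posed. The norms in \eqref{stab} are optimal:

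\begin{corollary}\label{cor:full}
Let $n\ge3$, let $V$ be as in \textup{(ii)}, and let the direct problem be well posed. Then
\[
C^{-1}\|f\|_{H^{-1/2}(\R^n)}\le\|Xf\|_{L^2(V,d\Sigma)}\le C\|f\|_{H^{-1/2}(\R^n)},\qquad f\in L^2(\Omega).
\]
\end{corollary}

The next two theorems show that neither the region nor the range of dimensions can be enlarged.

\begin{theorem}\label{thm:hidden}
Let $n\ge2$, $z\in\mathcal H$ and $\varepsilon>0$. There are smooth coefficients with $\sigma\ge1$ and $0\le k\le\varepsilon$, for which the direct problem is well posed, and a smooth $f$ supported in $\{|x-z|<\varepsilon\}$, such that $f(z)\ne0$ and $X_Vf=0$.
\end{theorem}

\begin{theorem}\label{thm:plane}
Let $n=2$ and let $\sigma\in C^\infty(\overline\Omega\times\Sp)$ be arbitrary, for instance $\sigma=0$. There are $k\in C_0^\infty(\Omega\times\Sp\times\Sp)$ and $0\ne f\in C_0^\infty(\Omega)$ such that the direct problem is well posed and $Xf=0$.
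\end{theorem}

By \eqref{patch}, for data on a boundary patch and $n\ge3$, the largest open subset of $\Omega$ on which sources are determined in every medium is exactly $\Omega\setminus\ch(\partial\Omega\setminus\Gamma)$.

For the singularities of $f$ we use the \emph{microlocally visible set} and the \emph{visible set} of \cite{Hu}:
\begin{align*}
\mathcal M'&=\{(x,\xi)\in T^*\Omega\setminus0:\chi_V^\#(x,\theta)\ne0\text{ for some }\theta\perp\xi\},\\
\mathcal M&=\{x\in\Omega:(x,\xi)\in\mathcal M'\text{ for all }\xi\ne0\}.
\end{align*}
We write $\WF^s$ for the $H^s$ wave front set in $\Omega$, with $\WF^\infty=\WF$, and $I_{\sigma,V}$ for the operator $X_V$ with $k=0$.

\begin{theorem}\label{thm:micro}
Let $n\ge2$, let $\sigma$ and $k$ be smooth up to the boundary, and let the direct problem be well posed. Then $X_V^*X_V$ is a pseudodifferential operator of order $-1$ in $\Omega$, elliptic on $\mathcal M'$ and smoothing outside $\overline{\mathcal M'}$. For all $f\in L^2(\Omega)$ and $s\in\R\cup\{\infty\}$,
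\begin{equation}\label{wf}
\begin{gathered}
\WF^{s+1}(X_V^*X_Vf)\cap\mathcal M'=\WF^s(f)\cap\mathcal M',\\
\WF(X_V^*X_Vf)\subset\WF(f)\cap\overline{\mathcal M'} .
\end{gathered}
\end{equation}
Even without well-posedness, \eqref{wf} holds with $X_V^*X_Vf$ replaced by $I_{\sigma,V}^*(\chi_Vu|_{\partial_+S\Omega})$, for any $L^2$ solution $u$ of \eqref{transport}.
\end{theorem}

Thus in \cite[Theorem 2.2]{Hu} one may take $v=0$ for all coefficients for which $X_V$ is defined, and the implication proved there is an equivalence. We also obtain the estimate of \cite[Theorem 2.1]{Hu} without genericity.

\begin{corollary}\label{cor:normal}
Under the hypotheses of Theorem \ref{thm:micro}, let $n\ge3$, let $W\subset\mathcal E\cap\Omega$ be compact, and let $\Omega'$ be open with $W\subset\Omega'\Subset\Omega$. Then $\|f\|_{L^2}\le C\|X_V^*X_Vf\|_{H^1(\Omega')}$ for all $f\in L^2(W)$.
\end{corollary}

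\begin{remark}\label{rem:visible}
We have $\mathcal E\cap\Omega\subset\mathcal M$, because of two opposite rays from a point outside a ball, at least one misses the ball. Equality holds when $\Gamma$ in (i) is cut off by a hyperplane. In general, genericity cannot be dropped on all of $\mathcal M$. Let $\Omega$ be a ball, and let $\partial\Omega\setminus\Gamma$ consist of small closed caps around the vertices of an inscribed regular simplex. Then the center lies in $\mathcal M\cap\mathcal H$, and Theorem \ref{thm:hidden} gives a nonzero element of the kernel of $X_V$ supported in $\mathcal M$.
\end{remark}

\begin{remark}
Two questions are not settled here. For a general $V$, the closures of $\mathcal E$ and $\mathcal H$ need not cover $\Omega$. Also, the kernel in Theorem \ref{thm:plane} is not of the form $k(x,\theta\cdot\theta')$, so that theorem does not decide whether the polynomial assumption in \cite{FST} can be dropped within that class.
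\end{remark}

\section{The Direct Problem}\label{direct}
Let $K$ be the integral operator in \eqref{transport}, and put $T_0=\theta\cdot\nabla_x$, $T_1=T_0+\sigma$ and $T=T_1-K$. Extend $\sigma$ and $k$ to all $x\in\R^n$, smoothly if they are smooth. The inverse of $T_1$ with zero incoming data is
\[
T_1^{-1}g(x,\theta)=\int_0^\infty e(x,t,\theta)g(x-t\theta,\theta)\,dt,\qquad e(x,t,\theta)=\exp\Big(-\int_0^t\sigma(x-s\theta,\theta)\,ds\Big),
\]
where $g$ is extended by zero. A \emph{solution} of \eqref{transport} is a function $u\in L^2(\Omega\times\Sp)$ with $u=T_1^{-1}(f+Ku)$. It is absolutely continuous on almost every line, so its boundary values are defined. The problem is \emph{well posed} if $\Id-T_1^{-1}K$ is invertible on $L^2(\Omega\times\Sp)$, and then $T^{-1}$ is bounded.

Oriented lines are parametrized by $(z,\theta)$ with $z\in\theta^\perp$. The measure $dz\,d\theta$ corresponds to $d\Sigma$, and we identify functions on $\partial_+S\Omega$ with functions of lines. Put $Ig(z,\theta)=\int_\R g(z+t\theta,\theta)\,dt$ and $D=\operatorname{diam}\Omega$. Then
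\begin{equation}\label{trace}
|Ig|^2\le D\,I(|g|^2),\qquad (T_1^{-1}g)|_{\partial_+S\Omega}=I(Eg),
\end{equation}
where $E(x,\theta)=\exp(-\int_0^{\tau_+(x,\theta)}\sigma(x+s\theta,\theta)\,ds)$. For smooth $\sigma$, both $E$ and $\chi_V^\#$ are smooth on $\Omega\times\Sp$.

We use the following standard consequence of the Fourier slice theorem \cite[Chapter II]{Na}. If $d\ge2$ and $g\in L^2(\R^d)$ has compact support, then
\begin{equation}\label{plancherel}
\int_{\Sp^{d-1}}\int_{\theta^\perp}|Ig|^2\,dz\,d\theta=c_d\int_{\R^d}|\hat g(\xi)|^2\,\frac{d\xi}{|\xi|},\qquad c_d>0 .
\end{equation}

\section{Injectivity and Stability on the Exposed Set}\label{injective}
In this section $n\ge3$. For $\omega\in\Sp$ let $\theta_\omega=\operatorname{sign}(\theta\cdot\omega)\theta$, and define
\[
L_\omega g(x,\theta)=\int_0^\infty g(x+r\theta_\omega,\theta)\,dr .
\]
This involves only the values of $g$ at points $y$ with $y\cdot\omega\ge x\cdot\omega$.

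\subsection{An Estimate on Hyperplanes}
For an isotropic $f$, we bound $L_\omega f$ by the integrals of $f$ over lines perpendicular to $\omega$. Put
\[
Q(\omega,t)=\int_{\Sp\cap\omega^\perp}\int_{\{z\in\theta^\perp:\,z\cdot\omega=t\}}|If(z,\theta)|^2\,dz\,d\theta .
\]

\begin{lemma}\label{slice}
For $f\in L^2(\Omega)$, $\omega\in\Sp$ and almost every $t$,
\[
\int_{\Omega\cap\{x\cdot\omega=t\}}\int_\Sp|L_\omega f|^2\,d\theta\,dx\le C\int_0^\infty r^{-1/4}Q(\omega,t+r)\,dr,
\]
where $C$ depends only on $n$ and $D$.
\end{lemma}

\begin{proof}
Take $\omega=e_n$, write $x=(y,t)$, and let $\hat f(\eta,t)$ be the Fourier transform in $y\in\R^{n-1}$. Since $n-1\ge2$, \eqref{plancherel} gives
\begin{equation}\label{Q}
Q(\omega,t)=c_{n-1}\int|\hat f(\eta,t)|^2|\eta|^{-1}\,d\eta .
\end{equation}
As $L_\omega f$ is even in $\theta$, it suffices to integrate over $\theta=(q,1)/\langle q\rangle$, where $q\in\R^{n-1}$ and $\langle q\rangle=(1+|q|^2)^{1/2}$. Then
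\[
d\theta=\langle q\rangle^{-n}dq,\qquad L_\omega f=\langle q\rangle\int_0^\infty f(y+rq,t+r)\,dr .
\]
If $(y,t)\in\Omega$ and $2^j\le\langle q\rangle<2^{j+1}$, the last integrand vanishes for $r>2^{-j}D$. By Plancherel's theorem in $y$, these $q$ contribute at most
\[
C2^{-j(n-2)}\int_{\R^{n-1}}\int_{|q|<2^{j+1}}\Big|\int_0^{2^{-j}D}e^{irq\cdot\eta}\hat f(\eta,t+r)\,dr\Big|^2dq\,d\eta .
\]
Fix $\eta$ and write $q=q_1\eta/|\eta|+q'$ with $q'\perp\eta$. The integrand does not depend on $q'$, which ranges over a set of measure at most $C2^{j(n-2)}$. Extend the $q_1$ integral to $\R$ and apply Plancherel's theorem in $r$; this produces a factor $2\pi/|\eta|$. By \eqref{Q}, the contribution is at most $C\int_0^{2^{-j}D}Q(\omega,t+r)\,dr$. Finally, the number of $j\ge0$ with $r\le2^{-j}D$ is at most $C(D/r)^{1/4}$.
\end{proof}

\subsection{A Weighted Estimate}
Let $B$ be a closed ball, and choose the origin so that $B=\{|x|\le R\}$. Let $V_B$ be the set of $(x,\theta)\in\partial_+S\Omega$ whose ray $\{x+t\theta:t\geq 0\}$ misses $B$. For $\lambda\ge2$ define
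\[
w(t)=(t-R)_+^\lambda,\qquad \Phi(x)=\int_\Sp w(x\cdot\omega)\,d\omega .
\]
The weight $\Phi$ is continuous, and it is positive exactly outside $B$.

\begin{proposition}\label{carleman}
Let $f\in L^2(\Omega)$ and $h\in L^2(\Omega\times\Sp)$. If $\theta\cdot\nabla_xu=f+h$ and $u|_{\partial_-S\Omega}=0$, then
\[
\int_{\Omega\times\Sp}\Phi|u|^2\le C\lambda^{-1/4}\int_{\Omega\times\Sp}\Phi|h|^2+C_\lambda\int_{V_B}|u|^2\,d\Sigma .
\]
Here $C$ depends only on $\Omega$ and $B$, and $C_\lambda$ depends also on $\lambda$.
\end{proposition}

\begin{proof}
Let $m=u|_{\partial_+S\Omega}=I(f+h)$. For each $\omega$,
\[
u=L_\omega(f+h)\quad\text{if }\theta\cdot\omega<0,\qquad u=m^\#-L_\omega(f+h)\quad\text{if }\theta\cdot\omega>0 .
\]
We square, multiply by $w(x\cdot\omega)$, and integrate in $x$, $\theta$ and $\omega$. There are three terms to estimate.

If $w(x\cdot\omega)\ne0$ and $\theta\cdot\omega>0$, the ray from $x$ in the direction $\theta$ stays in $\{y\cdot\omega>R\}$ and so misses $B$. Hence the term with $m^\#$ is at most $C_\lambda\|m\|^2_{L^2(V_B)}$.

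By the Cauchy--Schwarz inequality and a translation in $x$, the term with $L_\omega h$ is at most $C\int\Phi_2|h|^2$, where
\[
\Phi_2(x,\theta)=\int_\Sp\int_0^Dw(x\cdot\omega-r|\theta\cdot\omega|)\,dr\,d\omega .
\]

For the term with $L_\omega f$ we apply Lemma \ref{slice}, and then exchange the order of integration over the orthogonal pairs $(\omega,\theta)$. This bounds the term by $C\int_\Sp\int_{\theta^\perp}\Phi_1|If|^2\,dz\,d\theta$, where
\[
\Phi_1(x,\theta)=\int_{\Sp\cap\theta^\perp}\int_0^\infty r^{-1/4}w(x\cdot\omega-r)\,dr\,d\omega .
\]
The function $\Phi_1$ is constant along each line and vanishes on lines that meet $B$. Since $If=m-Ih$, \eqref{trace} shows that this term is at most $C\int\Phi_1|h|^2+C_\lambda\|m\|^2_{L^2(V_B)}$.

It remains to prove that
\begin{equation}\label{weights}
\Phi_1(x,\theta)+\Phi_2(x,\theta)\le C\lambda^{-1/4}\Phi(x),\qquad (x,\theta)\in\Omega\times\Sp .
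\end{equation}
Both sides vanish for $x\in B$. For $x\notin B$ put
\[
s=|x|-R,\qquad \hat x=\frac x{|x|},\qquad\delta^2=\frac{2s}{\lambda|x|}\le\frac2\lambda\le1,\qquad g(\omega)=e^{-|\omega-\hat x|^2/\delta^2}.
\]
We have $x\cdot\omega-R=s\big(1-|\omega-\hat x|^2/(\lambda\delta^2)\big)$. Therefore $w(x\cdot\omega)\le s^\lambda g(\omega)$ for all $\omega$, and $w(x\cdot\omega)\ge s^\lambda/4$ when $|\omega-\hat x|\le\delta$. In particular
\begin{equation}\label{lower}
\Phi(x)\ge cs^\lambda\delta^{n-1}.
\end{equation}
Since $x\cdot\omega-R\le s$, we also have
\begin{equation}\label{shift}
w(x\cdot\omega-r)\le s^\lambda g(\omega)e^{-\lambda r/s}\quad(r\ge0),\qquad\text{where}\quad \frac s\lambda=\frac{|x|\delta^2}2\le C\delta^2 .
\end{equation}
For $|a|\le1/2$, the $(n-2)$-dimensional sphere $\Sp\cap\{\omega\cdot\theta=a\}$ meets any ball of radius $\rho$ in a set of measure at most $C\rho^{n-2}$. Thus
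\begin{equation}\label{gauss}
\int_{\Sp\cap\{\omega\cdot\theta=a\}}g\le C\delta^{n-2}\quad(|a|\le\tfrac12),\qquad\text{and likewise}\quad\int_\Sp g\le C\delta^{n-1}.
\end{equation}
From \eqref{shift} and \eqref{gauss},
\[
\Phi_1\le Cs^\lambda(s/\lambda)^{3/4}\delta^{n-2}\le C\delta^{1/2}s^\lambda\delta^{n-1}.
\]
Splitting the sphere at $|\theta\cdot\omega|=\delta^{3/2}/2$, we get in the same way
\[
\Phi_2\le s^\lambda\int_\Sp g(\omega)\min\Big(D,\frac{C\delta^2}{|\theta\cdot\omega|}\Big)d\omega\le Cs^\lambda\big(\delta^{3/2}\delta^{n-2}+\delta^{1/2}\delta^{n-1}\big).
\]
Together with \eqref{lower} and $\delta^{1/2}\le(2/\lambda)^{1/4}$, these bounds give \eqref{weights}.
\end{proof}

\subsection{Absorbing the Coefficients}
\begin{proof}[Proof of Theorem \ref{thm:stab}]
By a partition of unity and a translation, we may assume that $B=\{|x|\le R\}$ meets every unmeasured ray and that $\supp\psi\subset\{x\cdot\omega>R\}$ for some $\omega\in\Sp$. Then $V_B\subset V$.

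Apply Proposition \ref{carleman} with $h=Ku-\sigma u$. The weight does not depend on $\theta$, so \eqref{bounded} gives $\int\Phi|h|^2\le4M^2\int\Phi|u|^2<\infty$. Fix $\lambda$ so large that $4CM^2\lambda^{-1/4}\le1/2$. Absorbing this term, and using that $\Phi$ is bounded below on $\supp\psi$, we obtain
\begin{equation}\label{ubound}
\|u\|_{L^2((\Omega\cap\supp\psi)\times\Sp)}\le C\|u\|_{L^2(V,d\Sigma)} .
\end{equation}

To estimate $f$, integrate $\psi f=\theta\cdot\nabla(\psi u)-(\theta\cdot\nabla\psi)u-\psi h$ along lines:
\[
I(\psi f)=(\psi u)|_{\partial_+S\Omega}-I\big((\theta\cdot\nabla\psi)u+\psi h\big).
\]
For $\theta\cdot\omega>0$ the first term on the right vanishes outside $V_B$. The second is controlled by \eqref{trace} and \eqref{ubound}. Since $I(\psi f)$ is even in $\theta$, it follows that $\|I(\psi f)\|_{L^2}\le C\|u\|_{L^2(V,d\Sigma)}$. By \eqref{plancherel}, the left side dominates $c\|\psi f\|_{H^{-1/2}}$.
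\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:full}]
For the first inequality take $\psi=1$ near $\overline\Omega$. For the second, let $u_0=\int_0^Df(x-t\theta)\,dt$, which equals $T_0^{-1}f$ in $\Omega$. The corresponding Fourier multiplier is bounded by $C(1+|\theta\cdot\xi|)^{-1}$, and $\int_\Sp(1+|\theta\cdot\xi|)^{-2}d\theta\le C\langle\xi\rangle^{-1}$. Hence $\|u_0\|_{L^2}\le C\|f\|_{H^{-1/2}}$. The same bound holds for $u=u_0+T^{-1}(K-\sigma)u_0$. Finally $Xf=If+I((K-\sigma)u)$, and $\|If\|_{L^2}\le C\|f\|_{H^{-1/2}}$ by \eqref{plancherel}, because $f$ is supported in $\overline\Omega$.
\end{proof}

\section{Failure of Injectivity}\label{failure}
\subsection{Sources in the Hidden Set}
We damp the light strongly in the measured directions. What is left of it is cancelled by scattering light that travels in the unmeasured directions.

\begin{proof}[Proof of Theorem \ref{thm:hidden}]
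Take $z=0$. By compactness there are $\theta_1,\dots,\theta_N$, each exiting from $0$ outside $\overline V$, such that $\max_i\theta_i\cdot\omega>0$ for every $\omega\in\Sp$. Choose open sets $\{\theta_1,\dots,\theta_N\}\subset U_0\Subset U_1\Subset U_2\subset\Sp$ and $0<r<\varepsilon/2$ such that $\{|x|\le2r\}\subset\Omega$ and every line through this ball with direction in $U_2$ exits outside $V$. Take $\eta_1,\eta_2\in C^\infty(\Sp;[0,1])$ with $\eta_i=0$ on $U_{i-1}$ and $\eta_i=1$ outside $U_i$.

Let $f_0\ge0$ be smooth and positive exactly on $\{|x|<r\}$. For $\lambda>0$ put
\[
\sigma=1+\lambda\eta_1(\theta),\qquad u_\lambda=T_1^{-1}f_0\ge0 .
\]
The continuous function $\int_{U_0}u_\lambda(x,\theta)\,d\theta$ does not depend on $\lambda$, and it is positive for $|x|\le r$. Indeed, if $|x|=r$ and $\theta_i\cdot x>0$, then $x-t\theta_i$ enters the open ball. So this function is at least some $c_0>0$ on $\{|x|\le r+3\delta\}$, for some $0<\delta<r/3$.

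Choose smooth functions $\beta(x),\phi(x)$ with values in $[0,1]$ such that $\beta=0$ for $|x|\le r+\delta$, $\beta=1$ for $|x|\ge r+2\delta$, $\phi=1$ for $|x|\le r+2\delta$, and $\supp\phi\subset\{|x|<r+3\delta\}$. Set $u=(1-\beta\eta_2)u_\lambda\geq 0$. Then $u$ vanishes on $\partial_-S\Omega$ and on $V$, and
\[
T_1u=f_0+h,\qquad h=-(\theta\cdot\nabla\beta)\eta_2u_\lambda .
\]
Where $h\ne0$ we have $\eta_1=1$ and $r+\delta\le|x|\le r+2\delta$. Hence $\mu:=\sup|h|\le Ce^{-\lambda\delta}$. Define
\[
k(x,\theta,\theta')=\frac{h(x,\theta)+\mu\phi(x)}{\int_\Sp u(x,\theta'')\,d\theta''},\qquad f=f_0-\mu\phi ,
\]
with $k=0$ for $x\notin\supp\phi$. The denominator is at least $c_0$ near $\supp\phi$, so $k$ is smooth and $0\le k\le2\mu/c_0$. Moreover $Ku=h+\mu\phi$, so $Tu=f$. For large $\lambda$ we have $k\le\varepsilon$, $f(0)>0$ and $\|K\|<1$. Since $\|T_1^{-1}\|\le1$, the direct problem is well posed.
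\end{proof}

\subsection{A Counterexample in the Plane}
The source below, made of oscillating rings of rapidly decreasing amplitude, is modeled on Boman's example \cite{Bo}. In place of his weight we use a kernel that scatters inward-moving light outward.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
After a translation and a dilation, $\Omega$ contains the closed unit disc. Let $(r,\vartheta)$ be polar coordinates, and let $p=x\cdot\theta^\perp$, so that $|p|$ is the distance of a line from the origin. Call a sequence of functions \emph{tempered} if each $C^m$ norm is $O(2^{C_mj})$, and \emph{negligible} if each $C^m$ norm is $O(2^{-Nj})$ for every $N$.

\emph{Step 1: the source.} Put $r_j=1-2^{-j}$ and $s_j=2^{j+1}(r-r_j)$. Fix $0\le\phi\in C_0^\infty((\frac12,1))$ with $\phi\not\equiv0$, and let
\[
f_j=\phi(s_j)\cos(4^j\vartheta),\qquad R_j=I(Ef_j),\qquad w_j=T_1^{-1}f_j\qquad(j\geq 1).
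\]
These sequences are tempered. Let $\zeta(p)$ be smooth, equal to $1$ for $|p|\le\frac18$ and to $0$ for $|p|\ge\frac14$.

We claim that $(1-\zeta)R_j$ is negligible. On a line with $|p|\ge\frac18$ we have $|d\vartheta/dt|=|p|/r^2\ge\frac18$ in the unit disc. So each integration by parts in $t$ gains a factor $4^{-j}$ from the phase and loses at most $C2^j$ from the amplitude. A fixed number of derivatives in $(p,\theta)$ costs only a fixed power of $2^j$. This proves the claim.

By Lemma \ref{sequence} there is a negligible sequence $\varepsilon_j\in(0,1]$ such that $(1-\zeta)R_j/\varepsilon_j$ is negligible. For a large integer $J$, put
\[
a_J=1,\qquad a_{j+1}=\varepsilon_ja_j,\qquad f=\sum_{j\ge J}a_jf_j\in C_0^\infty(\Omega),\qquad w=T_1^{-1}f .
\]

\emph{Step 2: a lower bound for the inward light.} Let $Z_j=\{0\le s_j\le\frac14\}$. If $x\in Z_j$ and $x\cdot\theta<0$, the backward ray from $x$ moves away from the origin and misses $\supp f_i$ for $i<j$. As $a_i/a_j\le\varepsilon_{i-1}$ for $i>j$, the difference $w/a_j-w_j$ is negligible on this set, uniformly in $J$.

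Write $\theta=-(\cos(\vartheta+\alpha),\sin(\vartheta+\alpha))$. At $\alpha=0$ the point $x-t\theta$ has polar coordinates $(r+t,\vartheta)$, and their $\alpha$-derivatives are $0$ and $t/(r+t)$. On $\supp f_j$ we have $t\asymp2^{-j}$. Therefore, at $\alpha=0$,
\[
w_j=c_1\cos(4^j\vartheta),\qquad \partial_\alpha w_j=c_3\cos(4^j\vartheta)-4^jc_2\sin(4^j\vartheta),
\]
with $c_1\asymp2^{-j}$, $c_2\asymp4^{-j}$ and $c_3=O(2^{-j})$, uniformly in $x\in Z_j$. So $|w_j|+|\partial_\alpha w_j|\ge c2^{-j}$ at $\alpha=0$ for large $j$.

Let $b\ge0$ be a smooth function of $\theta\cdot x/|x|$, equal to $1$ near $-1$ and to $0$ on $[-\frac12,1]$. Since $\partial_\alpha^2w_j$ is tempered, Taylor's formula in $\alpha$ gives $\int b\,w_j^2\,d\theta\ge2^{-Cj}$ on $Z_j$ for large $j$. If $J$ is large, a bound of the same form holds for $w/a_j$ for all $j\ge J$. Hence
\[
\ell(x,\theta')=\frac{b\,w(x,\theta')}{\int b\,w(x,\theta'')^2\,d\theta''}
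\]
is defined for $x\in\bigcup_{j\ge J}Z_j$, and $a_j\ell$ is tempered on $Z_j\times\Sp$. Also $\int\ell w\,d\theta'=1$, and $\ell=0$ for $x\cdot\theta'\ge0$.

\emph{Step 3: the kernel.} Define functions of lines by
\[
m_J=a_{J+1}\zeta R_{J+1}+a_J\zeta R_J,\qquad m_j=a_{j+1}\zeta R_{j+1}+a_{j-1}(1-\zeta)R_{j-1}\quad(j>J).
\]
Then $\sum_jm_j=\sum_ja_jR_j=I(Ef)$, the sequence $m_j/a_j$ is negligible, and $m_j=0$ for $|p|\ge r_j$.

Let $\gamma$ be a smooth function going from $0$ to $1$ with $\supp\gamma'\subset(0,\frac14)$. Put
\[
h_j=-E^{-1}\,m_j^\#\;\theta\cdot\nabla_x\gamma(s_j)\quad\text{for }x\cdot\theta>0,\qquad h_j=0\quad\text{otherwise}.
\]
If $x\cdot\theta=0$ and $s_j\in\supp\gamma'$, then $|p|=r>r_j$, so $m_j^\#$ vanishes nearby. Thus $h_j$ is smooth, it is supported over the interior of $Z_j$, and $h_j/a_j$ is negligible. Integration along the outgoing half of a line gives $I(Eh_j)=-m_j$. Set
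\[
h=\sum_{j\ge J}h_j,\qquad k(x,\theta,\theta')=\sum_{j\ge J}h_j(x,\theta)\ell(x,\theta').
\]
The terms of the second sum are negligible, so $k\in C_0^\infty(\Omega\times\Sp\times\Sp)$. By construction $Kw=h$.

The operator $K$ uses only values with $x\cdot\theta'<0$, and its output vanishes where $x\cdot\theta\le0$. Since $x\cdot\theta$ increases along rays, $KT_1^{-1}K=0$. So $\Id-T_1^{-1}K$ has the inverse $\Id+T_1^{-1}K$, and the solution is $u=T_1^{-1}(f+h)$. By \eqref{trace}, $Xf=I(Ef)-\sum_jm_j=0$.
\end{proof}

\section{A Microlocal Result}\label{micro}
In this section $\sigma$ and $k$ are smooth. Expansions of $k$ in spherical harmonics were used in \cite{SU,Hu}. We distribute the decay of the coefficients between the two angular variables. This turns \eqref{transport} into a single elliptic equation with values in $\ell^2$.

\subsection{Reduction to an Elliptic System}
Write $k=\sum_{j\ge1}Y_j(\theta)k_j(x,\theta')$, where the $Y_j$ are real orthonormal spherical harmonics ordered by degree. Each $C^m$ norm of $Y_j$ grows polynomially in $j$, and each $C^m$ norm of $k_j$ decreases rapidly. By Lemma \ref{sequence} there are $\varepsilon_j>0$ such that all $C^m$ norms of $\Theta_j=\varepsilon_jY_j$ and of $\kappa_j=k_j/\varepsilon_j$ decrease rapidly. Add $\Theta_0=1$ and $\kappa_0=0$. Then $\Theta=(\Theta_j)$ and $\kappa=(\kappa_j)$ are smooth $\ell^2$-valued functions. We use the same letters for the operators
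\[
\Theta v(x,\theta)=\sum_j\Theta_j(\theta)v_j(x),\qquad \kappa u(x)=\int_\Sp\kappa(x,\theta')u(x,\theta')\,d\theta' ,
\]
so that $K=\Theta\kappa$. Put
\[
\iota f=(f,0,0,\dots),\qquad A=\kappa T_1^{-1}\Theta,\qquad Gv=\chi_VI(E\,\Theta v),\qquad N=G^*G .
\]
Note that $G\iota=I_{\sigma,V}$. If $u$ solves \eqref{transport}, then $v=\iota f+\kappa u$ satisfies $u=T_1^{-1}\Theta v$. Therefore
\begin{equation}\label{system}
(\Id-A)v=\iota f,\qquad \chi_Vu|_{\partial_+S\Omega}=Gv .
\end{equation}
For bounded operators $P_1,P_2$, $\Id-P_1P_2$ is invertible if and only if $\Id-P_2P_1$ is. So in the well-posed case $F=(\Id-A)^{-1}$ exists on $L^2(\Omega;\ell^2)$, and
\begin{equation}\label{normal}
X_V^*X_V=\iota^*F^*NF\iota .
\end{equation}

\subsection{The Normal Operator}
Let $\Psi^m$ denote the pseudodifferential operators in $\Omega$ whose symbols are of class $S^m_{1,0}$ with values in the bounded operators on $\ell^2$. The usual calculus applies to them \cite[Section 18.1]{Ho}.

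To handle the boundary, we say that a bounded operator $P$ on $L^2(\Omega;\ell^2)$ is \emph{represented} by a properly supported $P_0\in\Psi^m$ if both $P-P_0$ and $P^*-P_0^*$ map $L^2(\Omega;\ell^2)$ into $C^\infty(\Omega;\ell^2)$. Adjoints are then represented by adjoints. Products are represented by products, since $PP'-P_0P_0'=(P-P_0)P'+P_0(P'-P_0')$.

\begin{lemma}\label{represent}
The operators $A$ and $N$ are represented by operators $A_0,N_0\in\Psi^{-1}$. The scalar operator $\iota^*N_0\iota$ is elliptic on $\mathcal M'$, and $N_0$ is smoothing outside $\overline{\mathcal M'}$.
\end{lemma}

\begin{proof}
Since $E(x-t\theta,\theta)=E(x,\theta)e(x,t,\theta)$ whenever $x$ and $x-t\theta$ lie in $\Omega$,
\begin{align*}
Av(x)&=\int_\Sp\int_0^\infty e(x,t,\theta)\,\kappa(x,\theta)\Theta(\theta)^{T}v(x-t\theta)\,dt\,d\theta,\\
Nv(x)&=\int_\Sp\int_\R(\chi_V^\#E)^2(x,\theta)\,e(x,t,\theta)\,\Theta(\theta)\Theta(\theta)^Tv(x-t\theta)\,dt\,d\theta .
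\end{align*}
We may cut off the amplitudes smoothly for $|t|>D$. Lemma \ref{singular} applies to both operators. It also applies to $A^*$: if $a(x,t,\theta)$ is the amplitude of $A$, then $A^*$ has amplitude $a(x-t\theta,-t,\theta)^*$, integrated over $t<0$. Multiplying the kernels by a real, symmetric, properly supported cutoff gives $A_0$ and $N_0$.

By Lemma \ref{singular}, the symbol of $\iota^*N_0\iota$ is
\[
\frac{2\pi}{|\xi|}\int_{\Sp\cap\xi^\perp}(\chi_V^\#E)^2(x,\theta)\,d\theta+O(|\xi|^{-2}),
\]
which is elliptic on $\mathcal M'$. Now let $(x_0,\xi_0)\notin\overline{\mathcal M'}$. For $(x,\xi)$ in a small conic neighborhood of $(x_0,\xi_0)$, the condition $\chi_V^\#(x,\theta)\ne0$ forces $|\theta\cdot\xi|\ge c|\xi|$. Otherwise $(x,\xi-(\theta\cdot\xi)\theta)$ would be a point of $\mathcal M'$ conically close to $(x_0,\xi_0)$. By \eqref{symbol}, the symbol of $N$ and all its derivatives decrease rapidly in this neighborhood.
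\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:micro}]
Let $F_0\sim\sum_{j\geq 0}A_0^j$ be a properly supported two-sided parametrix of $\Id-A_0$. If $v\in L^2$ and $(\Id-A)v=g$, then $(\Id-A_0)v-g$ is smooth. Hence
\begin{equation}\label{param}
v-F_0g\in C^\infty(\Omega;\ell^2).
\end{equation}
The same argument applies to the adjoints. So in the well-posed case $F$ is represented by $F_0$.

By \eqref{normal}, $X_V^*X_V$ is represented by $P=\iota^*F_0^*N_0F_0\iota$. The difference $X_V^*X_V-P$ and its adjoint map $L^2(\Omega)$ to $C^\infty(\Omega)$, continuously by the closed graph theorem. All pure $x$-derivatives and all pure $y$-derivatives of its kernel are therefore locally square integrable, so the kernel is smooth in $\Omega\times\Omega$.

Since $F_0-\Id\in\Psi^{-1}$, the operator $P-\iota^*N_0\iota$ has order $-2$. By Lemma \ref{represent}, $P$ is elliptic on $\mathcal M'$. It is smoothing outside $\overline{\mathcal M'}$ because it contains the factor $N_0$. Microlocality and microlocal elliptic regularity now give \eqref{wf}.

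Finally, let $u$ be any solution, without assuming well-posedness. By \eqref{system} and \eqref{param}, $I_{\sigma,V}^*(\chi_Vu|_{\partial_+S\Omega})=\iota^*Nv$ differs from $\iota^*N_0F_0\iota f$ by a smooth function. The operator $\iota^*N_0F_0\iota$ is elliptic on $\mathcal M'$ and smoothing outside $\overline{\mathcal M'}$, for the same reasons as $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
By Remark \ref{rem:visible}, $X_V^*X_V$ is elliptic over a neighborhood of $W$. Hence
\[
\|f\|_{L^2}\le C\|X_V^*X_Vf\|_{H^1(\Omega')}+C\|f\|_{H^{-1}},\qquad f\in L^2(W).
\]
If the corollary fails, there are $f_j\in L^2(W)$ of norm one with $X_V^*X_Vf_j\to0$ in $H^1(\Omega')$. A subsequence converges in $H^{-1}$, and so, by the last estimate, in $L^2$. Its limit $f$ has norm one and satisfies $\|X_Vf\|^2=\langle X_V^*X_Vf,f\rangle=0$. This contradicts Theorem \ref{thm:stab}.
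\end{proof}

\appendix
\section{Auxiliary Results on Sequences and Singular Integrals}\label{app}
Both lemmas are standard, and we include the proofs for completeness. For the scalar version of the second on full lines, compare \cite[Lemma 4.2]{FSU}.

\begin{lemma}\label{sequence}
Let $1\le\rho_j\to\infty$, and let $c_{j,m}\ge0$ be $O(\rho_j^{-N})$ as $j\to\infty$ for all $m,N$. Then there are $\varepsilon_j\in(0,1]$ such that $\varepsilon_j$ and $c_{j,m}/\varepsilon_j$ are $O(\rho_j^{-N})$ for all $m,N$.
\end{lemma}

\begin{proof}
Choose $j_1<j_2<\cdots$ such that $c_{j,m}\le\rho_j^{-2N}$ for $m\le N$ and $j\ge j_N$. Put $\varepsilon_j=\rho_j^{-N}$ for $j_N\le j<j_{N+1}$, and $\varepsilon_j=1$ for $j<j_1$.
\end{proof}

\begin{lemma}\label{singular}
Let $a(x,t,\theta)$ be a smooth function on $\Omega\times\R\times\Sp$, with values in the bounded operators on $\ell^2$, that vanishes for large $|t|$. Then
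\[
P_\pm v(x)=\int_\Sp\int_{\pm t>0}a(x,t,\theta)v(x-t\theta)\,dt\,d\theta
\]
defines operators in $\Psi^{-1}$. Multiplying their kernels by a properly supported cutoff, equal to $1$ near the diagonal, changes them by operators that map $L^2(\Omega;\ell^2)$ into $C^\infty(\Omega;\ell^2)$. If $\hat a$ is the Fourier transform of $a$ in $t$, the symbol of $P_++P_-$ is
\begin{equation}\label{symbol}
\int_\Sp\hat a(x,\theta\cdot\xi,\theta)\,d\theta=\frac{2\pi}{|\xi|}\int_{\Sp\cap\xi^\perp}a(x,0,\theta)\,d\theta+O(|\xi|^{-2}),
\end{equation}
locally uniformly in $x$.
\end{lemma}

\begin{proof}
The kernel of $P_\pm$ is $q(x,x-y)$, where $q(x,z)=a(x,\pm|z|,\pm z/|z|)|z|^{1-n}$. It has bounded support in $z$, and
\[
\|\partial_x^\alpha\partial_z^\beta q\|\le C_{\alpha\beta}|z|^{1-n-|\beta|}
\]
locally uniformly in $x$. This proves the assertion about cutoffs.

Decompose $q$ into smooth dyadic pieces supported where $|z|\asymp2^{-i}$, and let $p_i(x,\xi)$ be their Fourier transforms in $z$. Integration by parts gives, for every $N$,
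\[
\|\partial_x^\alpha\partial_\xi^\beta p_i\|\le C2^{-i(1+|\beta|)}(1+2^{-i}|\xi|)^{-N}.
\]
The sum over $i$ is at most $C\langle\xi\rangle^{-1-|\beta|}$, so $P_\pm\in\Psi^{-1}$.

Applying $P_++P_-$ to $e^{ix\cdot\xi}$ gives the left side of \eqref{symbol}. The function $\hat a(x,\tau,\theta)$ decreases rapidly in $\tau$. So the directions with $|\theta\cdot\xi|\ge|\xi|/2$ contribute $O(|\xi|^{-N})$. On the rest of the sphere use $\tau=\theta\cdot\xi$ as a coordinate. Replacing $\theta$ by its normalized projection onto $\xi^\perp$, and the Jacobian by its value $|\xi|^{-1}$ at $\tau=0$, causes an error $O(|\xi|^{-2})$. Since $\int\hat a(x,\tau,\theta)\,d\tau=2\pi a(x,0,\theta)$, we obtain \eqref{symbol}.
\end{proof}

\end{document}
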